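\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{exex}{Extremal Example}

\begin{document}

\title{A note on colour-bias Hamilton cycles via degree counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freschi, Hyde, Lada and Treglown found the minimum degree threshold at which every $r$-colouring of a graph has a Hamilton cycle of significant colour bias. We give a simpler, self-contained proof of their theorem, based on one count of the vertices of large degree in each colour. The same count removes the error term from a theorem of Behague, Chakraborti and Le\'on.
\end{abstract}
\maketitle

\section{Introduction}
When the edges of an $n$-vertex graph are coloured with $r$ colours, each Hamilton cycle uses some colour at least $n/r$ times. The colour-bias problem asks for conditions on the graph under which some Hamilton cycle must do substantially better.

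Questions of this type go back to Erd\H{o}s; see~\cite{EFLS} for the case of spanning trees in complete graphs. Balogh, Csaba, Jing and Pluh\'ar~\cite{BCsJP} showed that, for two colours, the minimum degree threshold for a colour-bias Hamilton cycle is $3n/4$. Their result was extended to any number of colours as follows.

\begin{thm}[Freschi, Hyde, Lada and Treglown~\cite{FHLT}]\label{mainthm}
Suppose that $n$, $d$ and $r\geq 2$ are positive integers, and that $G$ is an $r$-edge-coloured graph on $n$ vertices with
$$\delta(G)\geq \left(\frac12+\frac1{2r}\right)n+6dr^2.$$
Then some Hamilton cycle of $G$ has at least $n/r+d$ edges of one colour.
\end{thm}

The proof in~\cite{FHLT} analyses the colour patterns on pairs of triangles to find a vertex that can be inserted into a cycle in two ways with different colour counts. It collects $dr^2$ disjoint configurations of this kind, selects $dr$ that affect a common colour, and links them using a theorem of P\'osa~\cite{Posa}.

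Independently, Gishboliner, Krivelevich and Michaeli~\cite{GKM} obtained $n/r+2d$ edges of one colour from $\delta(G)\geq (1/2+1/2r)n+d$, provided $n\geq n_0(r)$ and $d\leq n/(28r^2)$. Their plan is to find a large monochromatic \emph{linear forest} (a union of vertex-disjoint paths) and then extend it by P\'osa's theorem. Behague, Chakraborti and Le\'on~\cite{BCL} found the asymptotically optimal bias in the same way, obtaining the forest from the regularity lemma and a Ramsey-type theorem for matchings.

In this note we follow the plan of~\cite{GKM}, and show that the forest can be found from the degrees alone. Suppose we want $k$ edges. Every vertex has degree at least $k/2$ in two colours or degree at least $k$ in one colour. Averaging this observation selects a colour, and in the Bondy--Chv\'atal closure of that colour one can write down a path with $k$ edges. This proves Theorem~\ref{mainthm} for all $n$, $r$ and $d$, with no analysis of colour patterns and no disjoint configurations to collect. A few further lines give a sharper statement.

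\begin{thm}\label{sharp}
Suppose that $r\geq 2$ and that $G$ is an $r$-edge-coloured graph on $n$ vertices with minimum degree $\delta$. If $k$ is a positive integer with
$$k\leq m:=\min\left\{2\delta-n,\ \frac{2\delta}{r},\ \frac{2n}{r+1}\right\},$$
then some Hamilton cycle of $G$ has at least $k$ edges of one colour.
\end{thm}

For $\delta\geq(1/2+1/2r)n$, this replaces the bound $(1-o(1))m$ of~\cite[Theorem 1.2]{BCL} by $\lfloor m\rfloor$. The next section recalls examples showing that in this range $\lfloor m\rfloor$ is within $2$ of the truth; they play no part in the proofs.

{\bf Remark:} The closure method is due to Bondy and Chv\'atal~\cite{BC}. Ning and Wang~\cite{NW} used it to find the Tur\'an number of linear forests, and their proof includes the observation that the vertices of degree at least $k/2$ form a clique in the closure. What we add is the count with two degree thresholds in Lemma~\ref{key} and, for Theorem~\ref{sharp}, a reduction to complete graphs.

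\section{The extremal constructions}
The following three colourings are taken from~\cite[Section 2]{BCL}. The first generalises an example from~\cite{FHLT,GKM}.

\begin{exex}\label{example}
Let $n$, $\delta$ and $r\geq 2$ be positive integers with $(1/2+1/2r)n\leq\delta<n$, and let $m$ be as in Theorem~\ref{sharp}. There is an $r$-edge-coloured $n$-vertex graph of minimum degree $\delta$ in which no Hamilton cycle uses any colour more than $2\lceil m/2\rceil$ times.
\end{exex}

\begin{proof}
Fix a set $T$ of $\delta$ vertices, let $S$ be the set of the other $n-\delta$ vertices, and take as edges all pairs that meet $T$. All partitions below are as equal as possible.
\begin{itemize}
\item If $m=2\delta-n$, split $S$ into $r-1$ parts. Use colour $i$ on the edges meeting the $i$th part, and colour $r$ inside $T$. Note that $|S|/(r-1)\leq n/(2r)\leq m/2$, and that a Hamilton cycle has $n-2|S|=m$ edges inside $T$.
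\item If $m=2\delta/r$, split $T$ into $r$ parts, and colour each edge with the index of the first part it meets.
\item If $m=2n/(r+1)$, split $S\cup T$ into $r+1$ parts. Use colour $r$ inside the union of the last two parts, and colour every other edge with the index of the first part it meets.
\end{itemize}
Every part has size at most $\lceil m/2\rceil$. So a Hamilton cycle has at most $2\lceil m/2\rceil$ edges meeting any one part, and at most $2\lceil m/2\rceil$ edges inside the union of any two parts.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{proofsec}
We use two classical statements about linear forests. The first is due to P\'osa~\cite{Posa}. The second is an instance of the Bondy--Chv\'atal closure~\cite{BC}; see~\cite[Lemma 2.2]{NW}. For completeness, we derive both from one edge exchange at the end of this section.

\begin{lem}\label{classical}
Let $H$ be a graph on $n\geq 3$ vertices and let $k$ be a positive integer.
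\begin{enumerate}[(i)]
\item If $2\delta(H)\geq n+k$, then every $k$-edge linear forest in $H$ lies in a Hamilton cycle of $H$.
\item Let $H'$ be obtained from $H$ by adding edges $uv$, each satisfying $\deg_H(u)+\deg_H(v)\geq k$. If $H'$ contains a $k$-edge linear forest, then so does $H$.
\end{enumerate}
\end{lem}

The colouring enters only in the next lemma. We write $G_i$ for the spanning subgraph of $G$ formed by the edges of colour $i$, and $\deg_i(v)$ for the degree of $v$ in $G_i$.

\begin{lem}\label{key}
Let $r\geq 2$ and $k\geq 1$ be integers, and let $G$ be an $r$-edge-coloured graph on $n\geq 3$ vertices with $\delta(G)+1\geq (r+1)k/2$. Then $G$ contains a monochromatic $k$-edge linear forest.
\end{lem}

\begin{proof}
Since $n\geq (r+1)k/2$, we have $n>k$ and $2n/r>k$. For each colour $i$, set
$$A_i:=\{v:\deg_i(v)\geq k/2\}\qquad\text{and}\qquad B_i:=\{v:\deg_i(v)\geq k\}\subseteq A_i.$$
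Every vertex lies in at least two of these $2r$ sets. Otherwise it would lie in no $B_i$ and in at most one $A_i$, and so would have degree at most
$$(k-1)+(r-1)\frac{k-1}{2}=\frac{(r+1)(k-1)}{2}<\delta(G).$$
Hence some colour $i$ satisfies $|A_i|+|B_i|\geq 2n/r>k$.

Let $t:=\min\{|B_i|,\,n-|A_i|\}$. Choose distinct vertices $b_1,\dots,b_t\in B_i$ and $x_1,\dots,x_t\notin A_i$, and form the list
$$x_1,\ b_1,\ x_2,\ b_2,\ \dots,\ x_t,\ b_t,\quad\text{followed by the remaining vertices of $A_i$.}$$
It consists of $|A_i|+t=\min\{|A_i|+|B_i|,\,n\}>k$ distinct vertices. If $u$ and $v$ are consecutive in the list, then one of them lies in $B_i$ or both lie in $A_i$, so $\deg_i(u)+\deg_i(v)\geq k$. Adding all these pairs to $G_i$ creates a path with at least $k$ edges. By Lemma~\ref{classical}(ii), $G_i$ itself contains a $k$-edge linear forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
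Let $k:=\lceil n/r\rceil+d\leq n/r+2d$. The degree condition gives $n\geq 3$ and
$$2\delta(G)\geq (r+1)\left(\frac nr+2d\right)\geq\max\{(r+1)k,\ n+k\}.$$
So Lemma~\ref{key} provides a monochromatic $k$-edge linear forest, and Lemma~\ref{classical}(i) extends it to a Hamilton cycle.
\end{proof}

We now prove the classical lemma, using the exchange from Ore's theorem~\cite{Ore}. Regard $H$ as a spanning subgraph of $K_n$, and identify subgraphs with their edge sets.

\begin{fact}\label{exchange}
Let $C$ be a Hamilton cycle of $K_n$ and let $F\subseteq C\cap H$. If some $uv\in C\setminus H$ satisfies $\deg_H(u)+\deg_H(v)>|C\cap H|+|F|$, then $K_n$ has a Hamilton cycle $C'\supseteq F$ with $|C'\cap H|>|C\cap H|$.
\end{fact}

\begin{proof}
List the vertices along $C$ as $u=v_1,v_2,\dots,v_n=v$. For $1\leq j<n$, replacing $uv$ and $v_jv_{j+1}$ by $uv_{j+1}$ and $v_jv$ gives a Hamilton cycle of $K_n$ (namely $C$ itself if $j=1$ or $j=n-1$). This changes the number of edges in $H$ by
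$$g_j:=\mathbf 1_H(uv_{j+1})+\mathbf 1_H(v_jv)-\mathbf 1_H(v_jv_{j+1}).$$
We have $\sum_j g_j=\deg_H(u)+\deg_H(v)-|C\cap H|>|F|$, while $g_j\leq 1$ whenever $v_jv_{j+1}\in F$. Thus $g_j>0$ for some $j$ with $v_jv_{j+1}\notin F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{classical}]
(i) Among the Hamilton cycles of $K_n$ containing the given forest $F$, choose $C$ to maximise $|C\cap H|$. An edge of $C\setminus H$ would have degree sum at least $n+k>|C\cap H|+|F|$, contradicting Fact~\ref{exchange}. So $C\subseteq H$.

(ii) Adding edges never lowers a degree, so by induction we may assume that $H'=H+uv$. Extend the forest to a Hamilton cycle $C$ of $K_n$. Either $|C\cap H|\geq k$, or else $|C\cap H|=k-1$ and $uv\in C\setminus H$, in which case Fact~\ref{exchange} applies with $F=\emptyset$. So some Hamilton cycle of $K_n$ contains $k$ edges of $H$. As $H'$ contains a $k$-edge forest we have $k<n$, and therefore these $k$ edges form a linear forest.
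\end{proof}

\section{Concluding remarks}
The proof above works as written with $d(r+1)$ in place of $6dr^2$. Like the proof in~\cite{FHLT}, it finds the cycle in polynomial time: after computing the degrees, it makes at most $k$ exchanges to obtain the forest and at most $n$ more to extend it.

To obtain Theorem~\ref{sharp}, we colour the missing edges of $G$ before applying Lemma~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
As $1\leq k\leq 2\delta-n\leq n-2$, we have $n\geq 3$. Any two non-adjacent vertices $u,v$ have degree sum at least $rk$ in $G$, so $\deg_i(u)+\deg_i(v)\geq k$ for some colour $i$. Assigning such a colour to each non-edge $uv$ extends the colouring to $K_n$. Since $n\geq (r+1)k/2$, Lemma~\ref{key} gives a $k$-edge linear forest in $K_n$ of a single colour, say $j$. By Lemma~\ref{classical}(ii), $G_j$ also contains a $k$-edge linear forest. By Lemma~\ref{classical}(i), this forest lies in a Hamilton cycle of $G$.
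\end{proof}

This argument, including the proof of Lemma~\ref{classical}(i), uses the minimum degree of $G$ only to bound degree sums of non-adjacent vertices. So for $n\geq 3$ and $1\leq k\leq 2n/(r+1)$, it suffices that all such sums are at least $\max\{n+k,\,rk\}$.

Theorem~\ref{sharp} and Extremal Example~\ref{example} leave at most three possible answers to the following question for each choice of parameters.

\begin{question}
Given $n$, $r\geq 2$ and $(1/2+1/2r)n\leq\delta<n$, what is the largest $k$ such that every $r$-edge-coloured $n$-vertex graph of minimum degree $\delta$ has a Hamilton cycle with at least $k$ edges of one colour?
\end{question}

\end{document}
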